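\documentclass{book}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Rt}{\mathbb{R}^3}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Cs}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\begin{document}

\chapter{A positive energy theorem with an energy condition on closed surfaces}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
\label{s:intro}

The purpose of this chapter is to weaken the main physical hypothesis of the positive energy theorem. We prove that in three space dimensions the dominant energy condition is needed only after integration over closed surfaces. In particular, the rotational part of the momentum density can be arbitrarily large. We also prove that the same statement is false in every higher dimension. This section gives the definitions and the complete statements, in the notation of Dain's survey \cite{Dain}.

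An \emph{initial data set} $(S,h_{ij},K_{ij},\mu,j^i)$ consists of a connected 3-manifold $S$, with compact and possibly empty boundary, a Riemannian metric $h$, a symmetric tensor $K$, an energy density $\mu$ and a momentum density $j$. All of them are smooth, and
\begin{equation}
\label{eq:constraints}
D^jp_{ij}=-8\pi j_i,\qquad R-|K|^2+(\tr K)^2=16\pi\mu,
\end{equation}
where $p_{ij}=K_{ij}-(\tr K)h_{ij}$, and $D$ and $R$ are the connection and the scalar curvature of $h$.

The data are \emph{asymptotically flat} if $\mu$ and $|j|$ are integrable and the complement of a compact set is a finite, non-empty union of ends, each diffeomorphic to the exterior of a ball in $\Rt$, on which
\begin{equation}
\label{eq:decay}
h_{ij}-\delta_{ij}=O_2(r^{-\alpha}),\qquad K_{ij}=O_1(r^{-1-\alpha}),\qquad \tfrac12<\alpha\le 1 .
\end{equation}
The symbol $O_k$ means that each of the first $k$ derivatives gains a factor $r^{-1}$. Such a manifold is complete, and $\mu,j=O(r^{-2-\alpha})$. Every end has a well defined ADM energy and linear momentum \cite{Bartnik,Chrusciel},
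\begin{equation}
\label{eq:EP}
E=\frac1{16\pi}\lim_{r\to\infty}\oint(\partial_jh_{ij}-\partial_ih_{jj})s^i\,ds_0,\qquad
P_i=\frac1{8\pi}\lim_{r\to\infty}\oint p_{ij}s^j\,ds_0,
\end{equation}
where the integrals are taken over coordinate spheres with their euclidean normal and area element.

On $\partial S$ let $s^i$ be the unit normal pointing into $S$, and let $H$ be the corresponding mean curvature. We call $\partial S$ a \emph{black hole boundary} if on each component there is a choice of sign for which
\begin{equation}
\label{eq:trapped}
\Theta_\pm=H\pm(\tr K-K_{ij}s^is^j)\le0 .
\end{equation}

The classical theorem asserts that $E\ge|P|$ if the dominant energy condition $\mu\ge|j|$ holds at every point. We replace that condition by the following one.

\begin{definition}[Closed surface energy condition]
The data satisfy the \emph{closed surface energy condition} if
\begin{equation}
\label{eq:csec}
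\left|\oint_\Sigma j^is_i\,ds\right|\le\oint_\Sigma\mu\,ds
\end{equation}
for every closed, embedded, two-sided surface $\Sigma$ in the interior of $S$. Here $s^i$ is a unit normal and $ds$ is the area element of $\Sigma$.
\end{definition}

The left hand side is the net energy flux through $\Sigma$. The right hand side is the flux that would result if all the energy on $\Sigma$ crossed it at the speed of light. If \eqref{eq:csec} were required for small discs it would be the dominant energy condition. For closed surfaces it is strictly weaker, because it does not change when a curl is added to $j$.

\begin{theorem}[Positive energy theorem]
\label{t:main}
Consider a three-dimensional asymptotically flat initial data set whose boundary is empty or a black hole boundary. If the closed surface energy condition holds, then
\begin{equation}
E\ge|P|
\end{equation}
at every end. If $E=0$ at some end, then $\partial S$ is empty and the data are those of a spacelike slice of Minkowski space-time diffeomorphic to $\Rt$. The same conclusion follows from $E=|P|$, provided that at this end $\alpha=1$ or $j=O(r^{-3-\eta})$ for some $\eta>0$.
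\end{theorem}

There is no assumption on the topology of $S$, on $\tr K$, or on the size of the data. The theorem contains both of the positive energy theorems stated in \cite{Dain}, where $\alpha=1$. A simple new case is $S=\Rt$ with
\[
\mu\ge0,\qquad D_ij^i=0 .
\]

The next theorem marks the limits of this result. In dimension $n$ we keep the formulas \eqref{eq:constraints} and \eqref{eq:EP} and require $\alpha>(n-2)/2$ in \eqref{eq:decay}. The customary normalization multiplies $E$ and $P$ by a common constant.

\begin{theorem}[Sharpness]
\label{t:sharp}
\leavevmode
\begin{enumerate}
\item[(i)] For every $n\ge4$ there are asymptotically flat data on $\mathbb R^n$ with $\mu=0$, with $j$ compactly supported and divergence free, and with $0<E<|P|$. They satisfy \eqref{eq:csec} on all closed hypersurfaces.
\item[(ii)] On $\Rt$ there are asymptotically flat data with $\mu=0$, with $j\not\equiv0$ compactly supported and divergence free, with $E>0$, and with $|P|/E$ arbitrarily close to $1$.
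\item[(iii)] There are three-dimensional asymptotically flat data with a black hole boundary which satisfy \eqref{eq:csec} on every surface that bounds a compact region of $S$, and for which $0<E<|P|$.
\end{enumerate}
\end{theorem}

Under the dominant energy condition, Theorem \ref{t:main} is due to Schoen and Yau \cite{SY1,SY2} and Witten \cite{Witten,PT}. Black hole boundaries were treated in \cite{GHHP,Herzlich,BartnikChrusciel}, and the case $E=|P|$ in \cite{AH,BeigChrusciel,HKK}. The later extensions to arbitrary ends \cite{CLZ} and to all dimensions \cite{BW,HKLZ} retain the pointwise condition.

Three earlier works are closer to ours.
\begin{itemize}
\item Hafemann, Kontou and Procter \cite{HKP} allow $\mu-|j|$ to be negative, provided it is small in an integral sense. Their theorem admits negative $\mu$, which ours does not. Ours needs no smallness, and it covers data that theirs excludes (see section \ref{s:momentum}).
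\item Zhang \cite{Zhang} replaces $K$ by a non-symmetric tensor. The antisymmetric part shifts the momentum density by a curl, but its square is subtracted from the energy density. No such term appears here.
\item The level set identity of Hirsch, Kazaras and Khuri \cite{HKK} pairs $j$ with a gradient. For $S=\Rt$ it therefore offers a second route to the inequality in Theorem \ref{t:main}, once Lemma \ref{l:dual} below is known. I have not found this observation in the literature. Their reduction of a general manifold to simple topology uses the dominant energy condition.
\end{itemize}

Our proof follows Witten's, with a two-component spinor coupled to an auxiliary $U(1)$ connection. The curvature term produced by such a coupling is well known from spin$^c$ geometry \cite{LM}. The point is that for a spinor of one chirality in three dimensions it has exactly the form of the momentum term, and can cancel part of it.

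The chapter is organized as follows. Section \ref{s:energy} puts the energy condition in pointwise form and gives examples. Section \ref{s:momentum} constructs the data of Theorem \ref{t:sharp}. Theorem \ref{t:main} is proved in section \ref{s:proof}, and section \ref{s:open} lists what remains open.

\section{Energy condition}
\label{s:energy}

A locally bounded measurable vector field $b$ will be called \emph{flux free} if
\begin{equation}
\label{eq:fluxfree}
\int_S b^i\omega_i\,dv=0
\end{equation}
for every smooth closed 1-form $\omega$ with compact support in the interior of $S$. Every curl is flux free. The following lemma is a form of the continuous max-flow min-cut duality (compare \cite{Strang}).

\begin{lemma}
\label{l:dual}
The closed surface energy condition holds if and only if there is a flux free field $b$ such that, almost everywhere,
\begin{equation}
\label{eq:pointwise}
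\mu\ge|j-b| .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $b$ exists. For $\omega$ as in \eqref{eq:fluxfree} we then have
\begin{equation}
\label{eq:forms}
\left|\int_Sj^i\omega_i\,dv\right|\le\int_S\mu|\omega|\,dv .
\end{equation}
Take $\omega=\phi(y)\,dy$, where $y$ is the signed distance to $\Sigma$ and $\phi\ge0$ tends to a delta function. In the limit we obtain \eqref{eq:csec}.

Conversely, assume \eqref{eq:csec}. Small spheres show that $\mu\ge0$. We first prove \eqref{eq:forms}. Let $S'$ be the compact manifold obtained by cutting off the ends at spheres beyond the support of $\omega$.

Suppose that $\omega$ has integer periods on $H_1(S',\partial S';\mathbb Z)$. Integration from a point of $\partial S'$ defines a smooth map $\theta:S'\to\mathbb R/\mathbb Z$ which vanishes near $\partial S'$ and satisfies $d\theta=\omega$. Almost every level set of $\theta$ is a closed two-sided surface in the interior. The coarea formula and \eqref{eq:csec} give
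\[
\left|\int_Sj^i\omega_i\,dv\right|=\left|\int_0^1\!dt\oint_{\theta=t}j^is_i\,ds\right|\le\int_0^1\!dt\oint_{\theta=t}\mu\,ds=\int_S\mu|\omega|\,dv .
\]
By homogeneity the same holds for rational periods. A general $\omega$ is a finite sum $\sum c_k\omega_k+df$, where the $\omega_k$ are closed with integer periods, and $\omega_k$ and $f$ have compact support in the interior of $S'$. Approximating the $c_k$ by rationals proves \eqref{eq:forms}.

By \eqref{eq:forms} and the Hahn--Banach theorem, the functional $\omega\mapsto\int j^i\omega_i\,dv$ extends, with norm at most one, to all 1-forms in $L^1(\mu\,dv)$. The extension has the form $\int\mu V^i\omega_i\,dv$, with $V$ measurable and $|V|\le1$. The field $b=j-\mu V$ has the required properties.
\end{proof}

The choice $b=0$ gives back the dominant energy condition. Other choices give the following cases of Theorem \ref{t:main}.

\begin{corollary}
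Consider three-dimensional asymptotically flat data whose boundary is empty or a black hole boundary. The conclusions of Theorem \ref{t:main} hold in each of the following cases.
\begin{enumerate}
\item[(a)] $S$ is oriented and $\mu\ge|j-\curl Y|$ for some smooth vector field $Y$.
\item[(b)] $S$ is $\Rt$ or the exterior of a ball, $\mu\ge0$, and $D_ij^i=0$.
\item[(c)] The data are invariant under a circle action, and $\mu\ge|j^\perp|$, where $j^\perp$ is the part of $j$ orthogonal to the orbits.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (a) follows from Lemma \ref{l:dual}. In case (b), a connected closed surface either bounds a compact region or is homologous to the large spheres. The flux through these is constant and is $O(r^{-\alpha})$. Hence all fluxes vanish.

In case (c) let $\zeta$ generate the action, and put $b=j-j^\perp$. This field is invariant and tangent to the orbits, so in \eqref{eq:fluxfree} we may replace $\omega$ by its average $\bar\omega$ over the action. Since $\bar\omega$ is closed and invariant, the function $\bar\omega(\zeta)$ is constant. It has compact support, so it is zero. Thus $b$ is flux free.
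\end{proof}

Case (c) says that in axial symmetry no bound on the azimuthal momentum density is needed.

The field $b$ of Lemma \ref{l:dual} satisfies $|b|\le\mu+|j|$. It is therefore bounded, integrable and $O(r^{-2-\alpha})$. We shall need a potential for it.

\begin{lemma}
\label{l:potential}
If $S$ is oriented, there is a bounded measurable real 1-form $A=O(r^{-1-\alpha})$ such that $\curl A=4\pi b$, in the sense of distributions, in the interior of $S$.
\end{lemma}

\begin{proof}
Let $\beta=4\pi\,\iota_b\,dv$. By \eqref{eq:fluxfree} this 2-form is closed. On an end let $\Phi_t(x)=tx$ and let $x$ also denote the radial vector field $x^i\partial_i$. Cartan's formula gives
\[
\Phi_T^*\beta-\beta=d\int_1^T\Phi_t^*(\iota_x\beta)\,\frac{dt}t .
\]
We have $\Phi_T^*\beta=O(T^{-\alpha}r^{-2-\alpha})$ and $\Phi_t^*(\iota_x\beta)=O(t^{-\alpha}r^{-1-\alpha})$. Letting $T\to\infty$ we obtain a primitive of $\beta$ on the end which is $O(r^{-1-\alpha})$. Multiply these primitives by a cutoff equal to one for $r\ge r_1$, and call the resulting form $A_1$.

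The form $\beta'=\beta-dA_1$ is bounded and vanishes for $r\ge r_1$. Let $S'$ be $S$ cut off at $r=2r_1$. Then $\int\beta'\wedge\omega=0$ for every closed $\omega$ with compact support in the interior of $S'$. By the $L^p$ Hodge decomposition on compact manifolds with boundary \cite{Schwarz}, this implies that $\beta'=dA_2$ with $A_2\in W^{1,4}(S')\subset L^\infty(S')$.

On the simply connected shells $r_1<r<2r_1$ we have $A_2=df$ with $f$ Lipschitz. Subtracting the differential of a cutoff of $f$, we make $A_2$ vanish near $r=2r_1$, and we extend it by zero. Then $A=A_1+A_2$ is the required form.
\end{proof}

\section{Linear momentum}
\label{s:momentum}

For maximal data, $\mu\ge0$ already implies $R\ge0$, and hence $E\ge0$ when there is no boundary. The bound on the linear momentum is more delicate, as the examples of this section show. Together they prove Theorem \ref{t:sharp}.

We begin with weak gravitational waves in $\mathbb R^n$, $n\ge3$, coupled to a divergence free current. Fix a unit vector $a$ and a real function $f\in C_c^\infty(\mathbb R^n)$, $f\not\equiv0$. Define $\gamma_{ij}$ through its Fourier transform:
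\[
\hat\gamma_{ij}=\hat f\left[(n-1)w_iw_j-(w\cdot a)(|\xi|^2\delta_{ij}-\xi_i\xi_j)\right],\qquad w=|\xi|^2a-(\xi\cdot a)\xi .
\]
The bracket is a real homogeneous polynomial of degree four, so $\gamma$ is real, smooth and compactly supported. The bracket equals $|w|^2[(n-1)m_im_j-\Pi_{ij}]$, where $m=w/|w|$ and $\Pi$ is the projection onto $\xi^\perp$. Hence $\gamma$ is trace free and divergence free. With $c=\xi\cdot a/|\xi|$ we also obtain
\begin{equation}
\label{eq:polar}
|\hat\gamma a|^2=\frac{n-2}{n-1}(1-c^2)|\hat\gamma|^2 .
\end{equation}
Put
\[
k_{ij}=\tfrac12a^l(\partial_i\gamma_{jl}+\partial_j\gamma_{il}-\partial_l\gamma_{ij}),\qquad v_i=\partial_jk_{ij}=\tfrac12a^l\Delta\gamma_{il} .
\]
Then $k$ is trace free, $v\not\equiv0$ and $\partial_iv_i=0$. The three terms of $\hat k$ are mutually orthogonal, so \eqref{eq:polar} gives
\[
4|\hat k|^2=|\xi|^2|\hat\gamma|^2\left(1+\frac{n-3}{n-1}(1-c^2)\right).
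\]
Consequently the positive numbers $Q=\int|k|^2dx$ and $Q_0=\frac14\int|\partial\gamma|^2dx$ satisfy
\begin{equation}
\label{eq:QQ}
Q=Q_0\quad\text{if }n=3,\qquad Q>Q_0\quad\text{if }n\ge4 .
\end{equation}

We now produce exact solutions of the constraints. For small $t$ we look for a function $u$ and a vector field $Y$ such that
\[
h=(1+u)^{\frac4{n-2}}\bar h,\qquad\bar h=\delta+t\gamma,\qquad
p^{ij}=tk_{ij}+\partial_iY_j+\partial_jY_i-\delta_{ij}\partial_lY_l
\]
satisfy
\begin{equation}
\label{eq:system}
R-|p|^2+\frac{(\tr p)^2}{n-1}=0,\qquad\sqrt{\det h}\,D_jp^{ij}-tv_i=0 .
\end{equation}
With $K=p-(\tr p)h/(n-1)$, these equations say that $\mu=0$ and $j=-tv/(8\pi\sqrt{\det h})$. This $j$ has compact support and is divergence free with respect to $h$.

Fix $(n-2)/2<\alpha<n-2$. The left hand sides of \eqref{eq:system} define a smooth map from a neighborhood of $t=0$, $(u,Y)=0$ in $\mathbb R\times C^{2,1/2}_{-\alpha}$ to $C^{0,1/2}_{-2-\alpha}$ (weighted H\"older spaces). Its derivative at the origin with respect to $(u,Y)$ is
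\[
(u,Y)\mapsto(-c_n\Delta u,\ \Delta Y),\qquad c_n=\frac{4(n-1)}{n-2},
\]
which is an isomorphism \cite{Lee}. Its derivative with respect to $t$ vanishes, because $\gamma$ is trace free and divergence free and $v_i=\partial_jk_{ij}$. The implicit function theorem gives a solution with $(u,Y)=O(t^2)$ in the weighted norm. It is smooth by elliptic regularity.

Since $r^{-2-2\alpha}$ is integrable, we can expand $E$ and $P$ in $t$. The formula for the scalar curvature of a conformal metric gives
\[
16\pi E=-c_n\int\bar\Delta u\,d\bar v=t^2Q-\int\bar R\,d\bar v+O(t^3).
\]
The Einstein tensor of $\bar h$ is $\bar G=-\frac t2\Delta\gamma+O(t^2)$, and $\frac d{dt}\int\bar R\,d\bar v=-\int\bar G^{ij}\gamma_{ij}\,d\bar v$. Hence $\int\bar R\,d\bar v=-t^2Q_0+O(t^3)$, and
\begin{equation}
\label{eq:Eexp}
16\pi E=t^2(Q+Q_0)+O(t^3).
\end{equation}
For the momentum we integrate $D_j(p^{ij}h_{il}a^l)$ and use $\int v\,dx=0$:
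\begin{align}
8\pi P\cdot a&=t\int v_ih_{il}a^l\,dx+\frac12\int p^{ij}a^l\partial_lh_{ij}\,dv\notag\\
&=t^2\int k_{ij}a^l\left(-\partial_j\gamma_{il}+\tfrac12\partial_l\gamma_{ij}\right)dx+O(t^3)=-t^2Q+O(t^3).
\label{eq:Pexp}
\end{align}
For small $t>0$ it follows that $E>0$ and
\[
\frac{|P|}E\ge\frac{2Q}{Q+Q_0}+O(t).
\]
By \eqref{eq:QQ} this proves part (i) of Theorem \ref{t:sharp}. For $n=3$ Theorem \ref{t:main} gives $|P|\le E$, so $|P|/E\to1$ as $t\to0$. This proves part (ii).

The data of part (ii) violate the dominant energy condition wherever $j\ne0$. They also lie outside the scope of \cite{HKP}. The hypotheses there, tested on a constant function, bound $4\pi\int(|j|-\mu)\,dv$ by the least Dirichlet energy of an asymptotically constant unit spinor. In our family the first quantity is of order $t$ and the second is $O(t^2)$.

We turn to part (iii), in which a current runs from one black hole to another. Let $q_\pm=(0,0,\pm1)$ and $\rho_\pm=|x-q_\pm|$. The field
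\[
\frac{x-q_+}{\rho_+^3}-\frac{x-q_-}{\rho_-^3}
\]
is a curl in $r>2$. Subtracting the curl of a cutoff of its potential, we get a compactly supported field $v$, smooth away from $q_\pm$, with $\partial_iv_i=4\pi(\delta_{q_+}-\delta_{q_-})$. In particular $\int v\,dx=-4\pi(q_+-q_-)$.

For a constant vector $z$ the Bowen--York tensor \cite{BY}
\[
B_{ij}=\frac3{2r^2}\left(z_i\hat x_j+z_j\hat x_i-(\delta_{ij}-\hat x_i\hat x_j)\,z\cdot\hat x\right),\qquad\hat x=x/r,
\]
is trace free and satisfies $\partial_jB_{ij}=8\pi z_i\delta_0$. By convolution we obtain a trace free tensor $\tilde K$ with $\partial_j\tilde K_{ij}=v_i$. It is smooth away from $q_\pm$, it is $O(\rho_\pm^{-1})$ near $q_\pm$, and it is $O_1(r^{-2})$ at infinity. Define
\[
w=\sum_\pm\rho_\pm^{-3/4}(1+\rho_\pm)^{-1/4},\qquad\text{so that}\qquad
-\Delta w=\sum_\pm\frac{3+8\rho_\pm}{16\,\rho_\pm^{11/4}(1+\rho_\pm)^{9/4}} .
\]
Comparing the behaviour at $q_\pm$ and at infinity, we see that $|\tilde K|^2+w|v|\le-C\Delta w$ for some constant $C$. Take
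\[
\psi=1+t^{3/2}w,\qquad h=\psi^4\delta,\qquad K=t\psi^{-2}\tilde K .
\]
Then $j=-t\psi^{-10}v/8\pi$, and $b=-t\psi^{-6}v/8\pi$ is divergence free with respect to $h$ away from $q_\pm$. Using $\psi-\psi^{-3}\le4(\psi-1)$ we find
\begin{align*}
16\pi\psi^5(\mu-|j-b|_h)&=-8\Delta\psi-t^2\psi^{-7}|\tilde K|^2-2t(\psi-\psi^{-3})|v|\\
&\ge(8t^{3/2}-Ct^2-8Ct^{5/2})(-\Delta w).
\end{align*}
Fix $t<1/16$ so small that this is positive.

On the spheres $\rho_\pm=\rho$, as $\rho\to0$,
\[
H=\psi^{-2}\left(\frac2\rho+4\partial_\rho\log\psi\right)=\frac{-1+o(1)}{\psi^2\rho},\qquad|K|_h=O(\psi^{-6}\rho^{-1}).
\]
Hence for small $\rho$ both expansions \eqref{eq:trapped} are negative. Let $S$ be the exterior of two such spheres. The field $b$ has no flux through the boundary of any compact region of $S$, so \eqref{eq:csec} holds on these surfaces. The data are asymptotically flat, with $\mu=O(r^{-4})$, and
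\[
E=4t^{3/2},\qquad|P|=\frac t{8\pi}\left|\int v\,dx\right|=t>E .
\]
This completes the proof of Theorem \ref{t:sharp}.

\section{Proof}
\label{s:proof}

We now prove Theorem \ref{t:main}. We recall Witten's identity, modify it with the potential $A$, solve the modified Sen--Witten equation, and finally discuss equality.

Let $b$ be given by Lemma \ref{l:dual}. We may assume that $S$ is oriented. Otherwise we pass to the orientation cover. The lift of $b$ is flux free, because the sum of a closed form over the two sheets is closed. The cover has at least two ends, so the argument below gives the inequality and excludes the equality cases of the theorem. Let $A$ be given by Lemma \ref{l:potential}. We extend $r$ to a smooth function $r\ge1$ on $S$.

\paragraph{Witten's identity.}
An oriented 3-manifold is spin. Its spinor bundle has complex rank two, a Hermitian product, and a connection which we also denote by $D$. We use Hermitian Clifford matrices $\sigma_i$, with
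\[
\sigma^i\sigma^j=h^{ij}+\sigma^{ij},\qquad\sigma^{ij}=\ii\,\epsilon^{ijk}\sigma_k,
\]
and we write $\sigma(s)=s^i\sigma_i$. The \emph{current} of a spinor $\lambda$ is
\[
N=|\lambda|^2,\qquad X_i=\langle\lambda,\sigma_i\lambda\rangle,
\]
and it satisfies $|X|=N$. The Sen connection is $\nabla_i=D_i+\kappa_i$, where $\kappa_i=\frac12K_{ij}\sigma^j$. We have
\begin{equation}
\label{eq:dcurrent}
2\re\langle\lambda,\nabla_i\lambda\rangle=D_iN+K_{ij}X^j,\qquad
2\re\langle\lambda,\sigma_j\nabla_i\lambda\rangle=D_iX_j+NK_{ij}.
\end{equation}

The vector dual to the Nester--Witten form \cite{Witten,Nester} is
\[
W^i=-\re\langle\lambda,\sigma^{ij}\nabla_j\lambda\rangle=-\re\langle\lambda,\sigma^{ij}D_j\lambda\rangle+\tfrac12p^{ij}X_j .
\]
The Lichnerowicz formula and the symmetry of $K$ give
\begin{gather*}
-\sigma^{ij}D_iD_j=\tfrac14R,\qquad\kappa_i\sigma^{ij}+\sigma^{ij}\kappa_i=0,\\
-\sigma^{ij}D_i\kappa_j=\tfrac12\sigma^iD^jp_{ij},\qquad-\sigma^{ij}\kappa_i\kappa_j=\tfrac14\left((\tr K)^2-|K|^2\right).
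\end{gather*}
With the constraints \eqref{eq:constraints} these yield
\begin{equation}
\label{eq:div}
D_iW^i=|\nabla\lambda|^2-|\sigma^i\nabla_i\lambda|^2+4\pi(\mu N-j\cdot X).
\end{equation}

On each component of $\partial S$ we impose the condition of \cite{GHHP},
\begin{equation}
\label{eq:bc}
\sigma(s)\lambda=\pm\lambda,
\end{equation}
with the sign for which \eqref{eq:trapped} holds. It implies $X=\pm Ns$. Differentiating \eqref{eq:bc} along a tangent orthonormal frame $e_I$ gives $\langle\lambda,\sigma^ID_I\lambda\rangle=\pm\frac12HN$. Therefore $W^is_i=-\frac12\Theta_\pm N$ on $\partial S$.

Let $\Cs$ be the space of smooth compactly supported spinors satisfying \eqref{eq:bc}. Fix an end and a unit vector $a\in\Rt$. Let $\lambda_0$ be a smooth spinor supported in that end which, for large $r$, is constant in the orthonormalized coordinate frame and has current $(1,a)$ in that frame. The flux of $W$ at infinity for $\lambda_0$ is $4\pi(E+P\cdot a)$ \cite{Witten,PT,Lee}. Thus for $\lambda\in\lambda_0+\Cs$,
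\begin{multline}
\label{eq:witten}
4\pi(E+P\cdot a)=\int_S\left(|\nabla\lambda|^2-|\sigma^i\nabla_i\lambda|^2+4\pi(\mu N-j\cdot X)\right)dv\\
-\frac12\oint_{\partial S}\Theta_\pm N\,ds .
\end{multline}
For $\lambda\in\Cs$ the same formula holds with zero on the left. No energy condition has been used so far.

\paragraph{The modified identity.}
Define
\[
\nabla^A_i=\nabla_i+\ii A_i,\qquad\Dir_A=\sigma^i\nabla_i^A .
\]
We have $|\nabla^A\lambda|^2-|\Dir_A\lambda|^2=-\langle\nabla^A_i\lambda,\sigma^{ij}\nabla_j^A\lambda\rangle$. The term quadratic in $A$ vanishes, because $\sigma^{ij}$ is antisymmetric. The linear term is $-2\epsilon^{ijk}A_i\re\langle\lambda,\sigma_k\nabla_j\lambda\rangle$. By \eqref{eq:dcurrent} and the symmetry of $K$ we obtain the pointwise formula
\begin{equation}
\label{eq:twist}
|\nabla\lambda|^2-|\sigma^i\nabla_i\lambda|^2=|\nabla^A\lambda|^2-|\Dir_A\lambda|^2+A\cdot\curl X .
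\end{equation}

We claim that for $\lambda$ in $\Cs$ or in $\lambda_0+\Cs$,
\begin{equation}
\label{eq:parts}
\int_SA\cdot\curl X\,dv=4\pi\int_Sb\cdot X\,dv .
\end{equation}
Both integrals converge, since $\curl X=O(r^{-1-\alpha})$ and $b$ is integrable. Regard $X$ as a 1-form. If $\chi$ has compact support in the interior, Lemma \ref{l:potential} gives \eqref{eq:parts} with $\chi X$ in place of $X$. So it is enough to show that $\int A\wedge d\chi\wedge X\to0$ along suitable cutoffs $\chi\to1$.

Near $\partial S$ let $\chi$ depend on the distance to the boundary and vary over a collar of width $\delta$. The tangential part of $X$ vanishes on $\partial S$, so $d\chi\wedge X$ is bounded uniformly in $\delta$. The contribution of the collar is $O(\delta)$.

At infinity let $\chi=\chi_0(r/L)$. There $X=d\ell+O(r^{-\alpha})$, with $\ell=a\cdot x$. The remainder contributes $O(L^{1-2\alpha})$. The main term is
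\[
\int A\wedge d\chi\wedge d\ell=-\int A\wedge d(\ell\,d\chi)=-4\pi\int\ell\,b^iD_i\chi\,dv,
\]
which is bounded by $C\int_{r\ge L}|b|\,dv$. Both contributions tend to zero, and \eqref{eq:parts} is proved.

Let $\Hs$ be the completion of $\Cs$ in the norm $\|D\lambda\|_{L^2}$. Hardy's inequality $\|\lambda/r\|_{L^2}\le C\|D\lambda\|_{L^2}$ holds on $\Hs$ (see \cite{BartnikChrusciel}). Combining \eqref{eq:witten}, \eqref{eq:twist} and \eqref{eq:parts} we arrive at
\begin{multline}
\label{eq:key}
4\pi(E+P\cdot a)=\int_S\left(|\nabla^A\lambda|^2-|\Dir_A\lambda|^2+4\pi\big(\mu N-(j-b)\cdot X\big)\right)dv\\
-\frac12\oint_{\partial S}\Theta_\pm N\,ds .
\end{multline}
The right hand side is continuous on $\lambda_0+\Hs$. Indeed, $\nabla^A\lambda_0\in L^2$, the fields $K$ and $A$ are $O(r^{-1})$, and $\mu$, $j$, $b$ are integrable and $O(r^{-2})$. Hence \eqref{eq:key} holds for all $\lambda\in\lambda_0+\Hs$. For $\lambda\in\Hs$ it holds with zero on the left. By \eqref{eq:pointwise} and \eqref{eq:trapped}, the matter term and the boundary term are non-negative.

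\paragraph{Parallel spinors.}
Suppose that $\lambda\in W^{1,2}_{\rm loc}$ satisfies $\nabla^A\lambda=0$. The potential $A$ does not contribute to the real parts in \eqref{eq:dcurrent}, so the current solves
\begin{equation}
\label{eq:parallel}
D_iN=-K_{ij}X^j,\qquad D_iX_j=-NK_{ij}.
\end{equation}
This linear system has smooth coefficients. Its solutions are therefore smooth, and a non-trivial solution has no zeros.

On an end the system has the form $\partial Z=O(r^{-1-\alpha})Z$, with $Z=(N,X)$. By Gronwall's inequality along rays, a non-trivial $Z$ is bounded above and away from zero. Then $\partial Z=O(r^{-1-\alpha})$, and so
\begin{equation}
\label{eq:limit}
Z=Z_\infty+O(r^{-\alpha}),\qquad Z_\infty\ne0\ \text{constant}.
\end{equation}
Elements of $\Hs$ satisfy $\int|\lambda|^2r^{-2}dv<\infty$. It follows that a parallel spinor in $\Hs$ is zero, and that a parallel spinor in $\lambda_0+\Hs$ has $Z_\infty=(1,a)$ at the chosen end.

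\paragraph{Existence.}
The formal adjoint of $\Dir_A$ is, up to sign, the operator built from $-K$ and $A$. Its identity contains $j+b$ in place of $j-b$, and so it has no sign. We therefore prove surjectivity by an index argument.

\begin{lemma}
\label{l:iso}
The operator $\Dir_A:\Hs\to L^2$ is an isomorphism.
\end{lemma}

\begin{proof}
If $\lambda\in\Hs$ and $\Dir_A\lambda=0$, then \eqref{eq:key} gives $\nabla^A\lambda=0$, and hence $\lambda=0$. It remains to show that $\Dir_A$ is Fredholm with non-negative index.

Write $\Dir_A=\Dir_0+\frac12\tr K+\ii\sigma(A)$, where $\Dir_0=\sigma^iD_i$. By the inequality of Hardy and the theorem of Rellich, multiplication by a bounded field that is $o(r^{-1})$ is compact from $\Hs$ to $L^2$. So it suffices to treat $\Dir_0$.

Identity \eqref{eq:witten} on $\Cs$, with $K$ replaced by zero, gives
\begin{equation}
\label{eq:semi}
\|D\lambda\|_{L^2}^2\le\|\Dir_0\lambda\|_{L^2}^2+C\|r^{-1-\alpha/2}\lambda\|^2_{L^2}+C\|\lambda\|^2_{L^2(\partial S)} .
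\end{equation}
The last two terms are compact on $\Hs$. Thus $\Dir_0$ has closed range and finite dimensional kernel.

Let $\phi\in L^2$ be orthogonal to the range. Condition \eqref{eq:bc} is a local elliptic boundary condition for the Dirac operator, and $L^2$ weak solutions of the adjoint problem are smooth up to the boundary \cite{BartnikChrusciel,BB}. Green's formula then gives
\[
\Dir_0\phi=0\ \text{ in }S,\qquad\sigma(s)\phi=\mp\phi\ \text{ on }\partial S .
\]
The spinor bundle has a parallel antilinear isometry $\phi\mapsto\phi^\dagger$ which anticommutes with every $\sigma_i$. In components it is $(z_1,z_2)\mapsto(-\bar z_2,\bar z_1)$. Hence $\Dir_0\phi^\dagger=0$, and $\phi^\dagger$ satisfies \eqref{eq:bc}.

Apply \eqref{eq:semi} to $\chi_0(r/L)\phi^\dagger\in\Cs$. Since $\phi\in L^2$, these spinors remain bounded in $\Hs$ as $L\to\infty$, and therefore $\phi^\dagger\in\Hs$. So the cokernel of $\Dir_0$ injects into its kernel. This proves that $\Dir_0$ is Fredholm with non-negative index.
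\end{proof}

Since $\Dir_A\lambda_0\in L^2$, the lemma provides $\lambda\in\lambda_0+\Hs$ with $\Dir_A\lambda=0$. Then \eqref{eq:key} gives
\begin{equation}
\label{eq:final}
4\pi(E+P\cdot a)\ge\int_S|\nabla^A\lambda|^2\,dv\ge0 .
\end{equation}
The unit vector $a$ is arbitrary, so $E\ge|P|$.

\paragraph{The case $E=|P|$.}
We show that $P=0$ under the additional decay hypothesis. For data satisfying the dominant energy condition this is known \cite{AH,BeigChrusciel}. The following direct argument uses only \eqref{eq:parallel} and the momentum constraint.

Suppose that $E=|P|>0$. Take $a=-P/|P|$, and rotate the coordinates so that $a=\partial_3$. By \eqref{eq:final} and \eqref{eq:limit} there is a solution of \eqref{eq:parallel} with $X=\partial_3+O(r^{-\alpha})$. The symmetry of $D_kD_iN$, together with \eqref{eq:parallel}, gives $(D_kK_{ij}-D_iK_{kj})X^j=0$. With indices $I,J\in\{1,2\}$, it follows that
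\begin{equation}
\label{eq:codazzi}
\partial_3K_{I3}-\partial_IK_{33}=O(r^{-2-2\alpha}).
\end{equation}

Define, with euclidean traces,
\[
p^0_{ij}=K_{ij}-K_{ll}\delta_{ij},\qquad T_{IJ}=K_{IJ}-(K_{11}+K_{22})\delta_{IJ},
\]
and let $F=|j|+r^{-2-2\alpha}$, which is integrable. The momentum constraint gives $\partial_jp^0_{ij}=O(F)$. Since $\partial_jp^0_{Ij}=\partial_JT_{IJ}+\partial_3K_{I3}-\partial_IK_{33}$, equation \eqref{eq:codazzi} implies
\[
\partial_JT_{IJ}=O(F).
\]
Note also that $T_{II}=p^0_{33}$.

Let $\rho^2=(x^1)^2+(x^2)^2$. Consider the cylinder $|x^3|\le L$, $\rho\le\Lambda$, with $\Lambda\ge L$ large. The flux of $p^0_{3j}$ through its boundary differs from $8\pi P_3$ by $O(\int_{r\ge L}F)$. The lateral part of the flux is $O(L\Lambda^{-\alpha})$. On each of the discs $x^3=\pm L$,
\[
\int_{\rho\le\Lambda}p^0_{33}\,d^2x=\oint_{\rho=\Lambda}T_{IJ}\,x^I\frac{x^J}\Lambda\,dl-\int_{\rho\le\Lambda}x^I\partial_JT_{IJ}\,d^2x .
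\]
The two discs enter the flux with opposite signs. Because $\partial_3T=O(r^{-2-\alpha})$, the two line integrals differ by $O(L\Lambda^{-\alpha})$. Altogether,
\begin{equation}
\label{eq:P3}
|P_3|\le C\left(\int_{r\ge L}F\,d^3x+L\Lambda^{-\alpha}+\int_{|x^3|=L,\ \rho\le\Lambda}\rho F\,d^2x\right).
\end{equation}

If $j=O(r^{-3-\eta})$, we may assume $\eta\le2\alpha-1$. The last term is then $O(L^{-\eta})$, uniformly in $\Lambda$. We let first $\Lambda\to\infty$ and then $L\to\infty$, and obtain $P_3=0$.

If $\alpha=1$, take $\Lambda=\tau L$ with $\tau\ge1$ fixed. Since $F$ is integrable, $L\int_{|x^3|=L}F\,d^2x\to0$ along some sequence $L\to\infty$. Then \eqref{eq:P3} gives $|P_3|\le C/\tau$ for every $\tau$, and again $P_3=0$.

In both cases this contradicts $P_3=-|P|<0$. Hence $E=|P|$ implies $E=0$.

\paragraph{The case $E=0$.}
Now $P=0$, and for every unit vector $a$ inequality \eqref{eq:final} gives a solution of \eqref{eq:parallel} with limit $(1,a)$. For any two solutions of \eqref{eq:parallel}, the product $-NN'+X\cdot X'$ is constant. For the solutions belonging to $a$ and $-a$ it equals $-2$. At a boundary point both would be multiples of $(1,\pm s)$, by \eqref{eq:bc}, and their product would vanish. Thus $\partial S$ is empty.

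The vectors $(1,a)$ span Minkowski space. Taking linear combinations, we get four solutions $(N^c,X^c)$, $c=0,\dots,3$, which form an orthonormal basis of $\mathbb R\oplus TS$ at every point. If $g_{cd}$ is the Minkowski metric, this means that
\[
g_{cd}X^c_iX^d_j=h_{ij},\qquad g_{cd}N^cX_i^d=0,\qquad g_{cd}N^cN^d=-1 .
\]
By \eqref{eq:parallel} the forms $X^c$ are closed. On the universal cover $\tilde S$ write $X^c=dy^c$. Then $y$ is an isometric immersion into Minkowski space-time with unit normal $n^c=-N^c$. Its second fundamental form is $K$, since $D_iD_jy^c=K_{ij}n^c$.

The map $(y^1,y^2,y^3):\tilde S\to\Rt$ is a local diffeomorphism which does not decrease lengths. As $\tilde S$ is complete, it is a covering map, and hence a diffeomorphism. So $\tilde S$ has one end. But each end of $S$ is simply connected, and lifts to one end of $\tilde S$ for each element of $\pi_1(S)$. Therefore $S=\tilde S\cong\Rt$, and $y$ embeds the data as a spacelike graph. This completes the proof of Theorem \ref{t:main}.

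\section{Further results and open problems}
\label{s:open}

The proof gives more than the inequality. Identity \eqref{eq:key} expresses $E+P\cdot a$ as a sum of non-negative terms for every flux free field $b$ that satisfies \eqref{eq:pointwise}. Even under the dominant energy condition there are in general many such fields, and Witten's formula is the case $b=0$.

One case of equality is not settled here, namely $E=|P|>0$ when $\alpha<1$ and $j$ is only integrable. Under the dominant energy condition it is excluded in \cite{HKK}. I do not know whether it can occur under the closed surface energy condition. The extension to additional ends that are merely complete, as in \cite{CLZ}, is also open, because Lemma \ref{l:iso} uses the Fredholm property.

In dimension $n\ge4$ a 2-form is no longer dual to a vector, and \eqref{eq:twist} has no analogue. Theorem \ref{t:sharp} shows that the inequality $E\ge|P|$ itself then fails. The examples have positive energy, however. It would be interesting to decide whether $E\ge0$ survives in those dimensions.

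Finally, nothing is claimed about the Penrose inequality or the inequality between mass and charge under condition \eqref{eq:csec}. Flux free currents are harmless in Theorem \ref{t:main} because, by \eqref{eq:parallel}, the translations of Minkowski space-time restrict to closed 1-forms on every slice. The static Killing field of Schwarzschild does not have this property. For this reason I expect the Penrose inequality to fail under \eqref{eq:csec}, but I have not proved it.

\end{document}
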